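\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity of Private Information Retrieval\\ from MDS Coded Databases under Heavy Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private information retrieval (PIR) from coded and colluding databases, each of $K$ messages is stored across $N$ databases with an $(N,K_c)$ MDS code, and a user must retrieve one message without revealing its index to any $T$ databases. For $1<K_c,T<N$, the capacity $C$ has been known only in some cases with two messages. Let $\beta=(N-K_c)(N-T)/(K_cT)$. We show that throughout the regime $K_c+T>N$, the optimal download cost is $1/C=(1-\beta)K+\beta N/T+O(1/K)$. If in addition $(N-K_c)(N-T)\le K_c$, then for every $K$ we obtain the exact value $1/C=(1-\beta)K+\beta\sum_{i=0}^{K-1}(1-T/N)^i$. We also show that coded storage has the same capacity as replicated storage whenever $K_c\left((K-1)(N-T)+1\right)\le N$, a family that includes settings with $K_c+T\le N$ for every $K$. The schemes work with any linear MDS storage code, and the matching bounds allow non-linear codes and schemes.
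\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{CGKS} lets a user read one of $K$ messages from $N$ databases while hiding which one is read. Its capacity is the largest number of desired bits that can be obtained per downloaded bit. With replicated storage and no collusion, the capacity is $\Phi(1/N)^{-1}$ \cite{SJ_PIR}, where
\begin{equation}
\Phi(\rho)=1+\rho+\rho^2+\cdots+\rho^{K-1}.
\end{equation}
Each of these two assumptions has been removed separately. If any $T$ databases may collude, the capacity is $\Phi(T/N)^{-1}$, as shown by Sun and Jafar \cite{SJ_TPIR}. If the messages are stored with an $(N,K_c)$ MDS code, it is $\Phi(K_c/N)^{-1}$, as shown by Banawan and Ulukus \cite{BU}.

Removing both assumptions leads to the MDS-TPIR problem, whose capacity has been open since 2016. Schemes were proposed in \cite{TGE,FGHK,ZG}, and Freij-Hollanti et al.\ \cite{FGHK} conjectured that the capacity is $\Phi((K_c+T-1)/N)^{-1}$ when $K_c+T\le N$. Sun and Jafar \cite{SJ_MDS} disproved the conjecture. They also found the capacity for two messages when $K_c=N-1$ and when $(N,T,K_c)=(4,3,2)$, and proved an outer bound which shows that the capacity tends to zero with $K$ when $K_c+T>N$. Holzbaur et al.\ \cite{HFLH} showed that the conjectured formula holds within the class of linear schemes of full support-rank. Recent work gives new schemes \cite{STXZ} and treats unresponsive and Byzantine databases \cite{SZ}. To our knowledge, the unrestricted capacity has not been determined in any instance with $K\ge3$ and $1<K_c,T<N$, and for $K_c+T>N$ even its leading term as $K$ grows has not been found.

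In this work we determine the optimal download cost for all $K_c+T>N$, up to an additive term that vanishes as $K$ grows. This regime is easily reached when the storage code has high rate: with one parity database, two colluding databases are enough. We also find the exact capacity, for any number of messages, in two families of parameters. The first contains the two-message cases of \cite{SJ_MDS} listed above. The second extends into the regime $K_c+T\le N$.

The starting point is the key idea of \cite{SJ_TPIR}. There, the requested symbols of each undesired message form MDS codewords, which look independent to $T$ databases but are redundant to the user. One code is shared by all messages that are added together, so the redundancy survives addition. With coded storage the user cannot request such codewords directly, because different databases hold different data. Our observation is that it is enough for the requested symbols to lie in a \emph{known coset} of the code. The coset can be computed from symbols that are downloaded separately for each message, through coefficients that the user keeps secret. When enough symbols are downloaded separately, the secret coefficients make the queries to any $T$ databases look uniformly random. The schemes are our contribution. The outer bounds that they meet come from \cite{SJ_TPIR,SJ_MDS}.

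{\it Notation: $[a:b]$ is the set $\{a,\ldots,b\}$, and $A_{\cS}=(A_n)_{n\in\cS}$. A functional is a linear form in the message symbols, and independence of functionals means linear independence. $(A;B)$ is the matrix with $A$ stacked above $B$. $GL_w$ is the set of invertible $w\times w$ matrices.}

\section{Problem Statement}
There are $K\ge2$ independent messages $W_1,\ldots,W_K$, each uniform over $\F_p^L$, where $p$ is a prime power. Entropies are in $p$-ary units. Database $n\in[1:N]$ stores a share $W_{k,n}$ of each message. The share is a function of $W_k$ and consists of $L/K_c$ symbols, and
\begin{equation}
\mbox{[MDS]}\quad H\big(W_k\mid (W_{k,n})_{n\in\cS}\big)=0\quad\mbox{whenever }|\cS|=K_c.
\end{equation}
Consequently any $K_c$ shares of a message are independent and uniform.

To retrieve $W_\theta$, the user draws queries $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$. We write $\cQ$ for the queries together with all of the user's private randomness, and require that $\cQ$ be independent of the messages. Database $n$ returns an answer $A_n^{[\theta]}$, which is a function of its query and its shares, and whose length is determined by the query. We require that
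\begin{equation}
\mbox{[Privacy]}\quad\mbox{the distribution of }Q_{\cT}^{[\theta]}\mbox{ does not depend on }\theta,\quad\mbox{whenever }|\cT|=T.
\end{equation}
Let $D$ be the expected total number of downloaded symbols. The rate of the scheme is $L/D$. As in \cite{SJ_MDS}, a rate is achievable if it is attained by a sequence of storage codes and schemes whose probability of error tends to zero as $L\to\infty$, for every $\theta$. Fano's inequality then gives
\begin{equation}
\mbox{[Correctness]}\quad H\big(W_\theta\mid A_{[1:N]}^{[\theta]},\cQ\big)=o(L).\label{eq:fano}
\end{equation}
The capacity $C$ is the supremum of achievable rates, and $1/C$ is the optimal download cost. If $K_c=N$ or $T=N$ then $C=1/K$ \cite{SJ_MDS}, so we assume $K_c,T\le N-1$. Throughout,
\begin{equation}
r=N-K_c,\qquad \beta=\frac{(N-K_c)(N-T)}{K_cT},\qquad\mbox{so that}\quad 1-\beta=\frac{N(K_c+T-N)}{K_cT}.
\end{equation}

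\section{Main Result: Capacity under Heavy Collusion}
In all three theorems, achievability holds for every linear $(N,K_c)$ MDS code over $\F_p$, applied stripe by stripe.

\begin{theorem}\label{thm:exact}
If $K_c+T>N$ and $(N-K_c)(N-T)\le K_c$, then for every $K$,
\begin{equation}
C=\Big((1-\beta)K+\beta\,\Phi(1-T/N)\Big)^{-1}.\label{eq:exact}
\end{equation}
\end{theorem}
The theorem covers one parity database with any $T\ge2$, two parity databases with $T\ge N/2+1$, and $T=N-1$ with any $K_c\ge\max(2,N/2)$. For $K=2$ it returns the values $(N^2-N)/(2N^2-3N+T)$ and $4/7$ found in \cite{SJ_MDS}. The formula mirrors the scheme. A fraction $1-\beta$ of every message is downloaded outright, and the rest of the desired message is retrieved at the cost of replicated PIR with $N-T$ colluding databases.

Without the second hypothesis, the same expression for the download cost remains correct up to a vanishing term.

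\begin{theorem}\label{thm:all}
If $K_c+T>N$, then as $K\to\infty$,
\begin{equation}
\frac1C=(1-\beta)K+\frac{\beta N}{T}+O\!\left(\frac1K\right).
\end{equation}
More precisely, whenever $(K-1)(K_c+T-N)\ge(T-1)K_c$,
\begin{equation}
-\frac{\beta N}{T}\Big(1-\frac TN\Big)^{K}\;\le\;\frac1C-(1-\beta)K-\frac{\beta N}{T}\;\le\;\frac{\beta N}{T}\cdot\frac{(N-T)(T-1)}{(K-1)T-(T-1)N}.\label{eq:gap}
\end{equation}
\end{theorem}
In particular, $KC$ tends to $K_cT/(N(K_c+T-N))$. Our last result concerns codes of low rate.

\begin{theorem}\label{thm:free}
If $K_c(T-1)T^{K-2}\ge(K_c-1)N^{K-1}$, then
\begin{equation}
C=\Phi(T/N)^{-1}.
\end{equation}
\end{theorem}
Here storage is reduced by a factor of $K_c$ relative to replication, at no cost in download. Since $\prod_i(1-t_i)\ge1-\sum_it_i$ for $t_i\in[0,1]$, the hypothesis holds whenever $K_c((K-1)(N-T)+1)\le N$. Thus for any $K$ and $K_c\ge2$, it holds with $T=N-K_c$ and $N$ large, and then the capacity strictly exceeds the value conjectured in \cite{FGHK}. For instance, $(K,N,T,K_c)=(2,6,4,2)$ has capacity $3/5$, against the conjectured $6/11$. There is no conflict with \cite{HFLH}, because our queries do not have full support-rank.

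For $K=2$ and $T=N-1$, Theorem \ref{thm:free} applies when $K_c\le N/2$ and Theorem \ref{thm:exact} applies when $K_c>N/2$, so the capacity is determined for all $K_c$. The two formulas differ for $K_c<N/2$. Hence the second hypothesis of Theorem \ref{thm:exact} cannot be dropped.

\section{Proof of Theorem \ref{thm:exact}: Achievability}\label{sec:ach}
Fix a linear MDS storage code over $\F_p$. It remains MDS over each extension field $\F=\F_q$, $q=p^e$, and $e$ stripes over $\F_p$ form one stripe over $\F$. In the schemes, a message consists of $\ell$ stripes over $\F$. It therefore has $K_c\ell$ symbols, and each share lies in $\F^\ell$. All dimensions stay fixed while $q\to\infty$. The terms $o(1)$ and ``with high probability'' refer to this limit. We call a distribution \emph{almost uniform} if its total variation distance from uniform is $o(1)$. When only one message is under discussion, we call it $y$ and its shares $y_1,\ldots,y_N$.

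We use the Schwartz--Zippel lemma \cite{Schwartz}: a non-zero polynomial of degree $\delta$ vanishes at a uniformly random point with probability at most $\delta/q$. Two further lemmas are common to all three schemes.

\begin{lemma}\label{lem:rank}
Let $d_1,\ldots,d_N\in[0:\ell]$. There are matrices $B_n\in\F^{d_n\times\ell}$ for which the map $y\mapsto(B_ny_n)_{n\in[1:N]}$ has rank $\min(\sum_nd_n,K_c\ell)$. Independent uniform matrices have this property with high probability. Both statements remain true if some of the matrices with $d_n=\ell$ are fixed to be the identity.
\end{lemma}
{\it Proof:} Go around the $\ell$ stripes cyclically, letting database 1 read its symbols in the first $d_1$ stripes, database 2 in the next $d_2$, and so on. Each stripe is read by $\lfloor\sum_nd_n/\ell\rfloor$ or $\lceil\sum_nd_n/\ell\rceil$ distinct databases, so the MDS property gives the stated rank. A database with $d_n=\ell$ reads its whole share. A minor of the required size is therefore a non-zero polynomial in the entries that are not fixed, and the Schwartz--Zippel lemma applies.\hfill\QED

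\medskip
The next lemma turns approximate privacy into exact privacy. It is similar in spirit to the correction of almost $T$-wise independent distributions in \cite{AGM}. We need a loss that does not grow with the alphabet, and we only need the corrected marginals to agree with each other.

\begin{lemma}\label{lem:exact}
Let $\mu_1,\ldots,\mu_K$ be distributions on a product of $N$ finite sets. Suppose that every marginal on $T$ coordinates is within total variation distance $\epsilon$ of uniform. Then there are distributions $\mu_\theta'\ge\mu_\theta/(1+2K3^N\epsilon)$ whose marginals on any $T$ coordinates do not depend on $\theta$.
\end{lemma}
{\it Proof:} Let $J_n$ be the linear operator on signed measures that replaces coordinate $n$ by an independent uniform one. These operators commute, satisfy $J_n^2=J_n$, and do not increase the norm $\|\cdot\|_1$. With $\upsilon$ the uniform distribution, define
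\begin{equation}
\Pi_{\cS}=\prod_{n\in\cS}(I-J_n)\prod_{n\notin\cS}J_n,\qquad \nu_\theta=\sum_{|\cS|\le T}\Pi_{\cS}(\mu_\theta-\upsilon).
\end{equation}
By hypothesis the term indexed by $\cS$ has norm at most $2^{|\cS|}\cdot2\epsilon$, so $\|\nu_\theta\|_1\le2\cdot3^N\epsilon$. The operators $\Pi_{\cS}$ sum to the identity. Also, $(\prod_{n\notin\cT}J_n)\Pi_{\cS}=0$ if $|\cS|>|\cT|$. Hence $\mu_\theta-\nu_\theta$ has uniform marginals on any $T$ coordinates.

Let $\sigma$ be the sum of the positive parts of $\nu_1,\ldots,\nu_K$. The measure $\mu_\theta-\nu_\theta+\sigma$ dominates $\mu_\theta$, has mass $1+\|\sigma\|_1$, and has marginals on $T$ coordinates that do not depend on $\theta$. Normalizing it gives $\mu'_\theta$.\hfill\QED

\medskip
In each general scheme below, a query is a list of matrices of fixed sizes, and the answer is computed by a fixed rule that does not involve $\theta$. It therefore suffices to prove two things: decoding succeeds with high probability, and the \emph{view} of any $T$ databases, meaning their queries, is almost uniform. Indeed, by Lemma \ref{lem:exact}, $\mu'_\theta$ is a mixture in which $\mu_\theta$ has weight $1-o(1)$. The user samples from this mixture and declares an error if the other component is drawn. Privacy is then exact, the download is unchanged, and the error probability still vanishes.

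We first illustrate the mechanism in the smallest new case, where no limit is needed.

\subsection{$K=3$ Messages, $N=3$ Databases, $T=2$, $K_c=2$}
Here $\beta=1/4$, and (\ref{eq:exact}) gives $C=18/47$. Let the shares of a message satisfy $y_1+y_2+y_3=0$, and take $\ell=54$.

\subsubsection{Query Structure}
Independently for each message, the user draws a uniform matrix $(U;V)\in GL_{54}$, where $U$ and $V$ have 27 rows each. It downloads $Uy_1$, $Vy_2$ and $(U+V)y_3$. The three vectors $Vy_1$, $-Uy_2$ and $Uy_3$ now differ by known amounts. So up to known offsets, the databases hold replicas of one vector of length 27, which together with the downloads determines the message. Call these vectors $a$ for the desired message and $b,c$ for the others. The user retrieves $a$ with the non-colluding scheme of \cite{SJ_PIR}.
\begin{equation*}
\begin{array}{|c|c|c|}\hline
\mbox{\tiny DB1}&\mbox{\tiny DB2}&\mbox{\tiny DB3}\\\hline
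a_1,\ b_1,\ c_1&a_2,\ b_2,\ c_2&a_3,\ b_3,\ c_3\\
a_4+b_2,\ a_5+b_3&a_8+b_1,\ a_9+b_3&a_{12}+b_1,\ a_{13}+b_2\\
a_6+c_2,\ a_7+c_3&a_{10}+c_1,\ a_{11}+c_3&a_{14}+c_1,\ a_{15}+c_2\\
b_4+c_4,\ b_5+c_5&b_6+c_6,\ b_7+c_7&b_8+c_8,\ b_9+c_9\\
a_{16}+b_6+c_6&a_{20}+b_4+c_4&a_{24}+b_4+c_4\\
a_{17}+b_7+c_7&a_{21}+b_5+c_5&a_{25}+b_5+c_5\\
a_{18}+b_8+c_8&a_{22}+b_8+c_8&a_{26}+b_6+c_6\\
a_{19}+b_9+c_9&a_{23}+b_9+c_9&a_{27}+b_7+c_7\\\hline
\end{array}
\end{equation*}
Each database sends $3\cdot27+13=94$ symbols, so the rate is $108/282=18/47$.

\subsubsection{Specialization to Ensure Privacy}
For each message, a database is told only the row space of its matrix ($U$, $V$ or $U+V$), and its nine rows from the table modulo that row space. It answers using a canonical basis and canonical coset representatives, from which the user can compute the symbols above. Any two databases see two complementary subspaces of $\F^{54}$, and nine independent vectors in each of the two quotient spaces. The group $GL_{54}$ acts transitively on such configurations. Since $(U;V)$ is uniform, so is the configuration, whether or not the message is desired.

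\subsection{Arbitrary $K$, $N$, $T$ and $K_c$}
\subsubsection{Query Structure}\label{sec:layers}
We use the layered sums of \cite{SJ_TPIR}, with a free parameter $\kappa\in[1:N-1]$ in place of the number of colluding databases, and a scale $m\ge1$. Set
\begin{equation}
\alpha_j=m\,\kappa^{K-j}(N-\kappa)^{j-1},\qquad w=\sum_{j=1}^K\binom{K-1}{j-1}\alpha_j=mN^{K-1}.
\end{equation}
Suppose that database $n$ has computed a vector $x_{k,n}\in\F^w$ from its share of each message. Split this vector, in a fixed way, into groups $x_{k,n}^{\cK}$ of length $\alpha_{|\cK|}$, one for each set $\cK\subseteq[1:K]$ that contains $k$. The \emph{layered sums} of database $n$ are the vectors $\sum_{k\in\cK}x_{k,n}^{\cK}$, over all non-empty $\cK$. Their total length is
\begin{equation}
\sum_{j=1}^K\binom Kj\alpha_j=m\,\frac{N^K-\kappa^K}{N-\kappa}=w\,\Phi(\kappa/N).\label{eq:length}
\end{equation}

Now fix $\theta$. For each non-empty $\cK$ with $\theta\notin\cK$ and $|\cK|=j$, fix a linear MDS code $\mathcal{M}_{\cK}$ over $\F$ of length $N(\alpha_j+\alpha_{j+1})$ and dimension $\kappa(\alpha_j+\alpha_{j+1})=N\alpha_j$. Such codes exist for large $q$. For $k\in\cK$, call $(x_{k,n}^{\cK},x_{k,n}^{\cK\cup\{\theta\}})_{n\in[1:N]}$ the \emph{$\cK$-block} of $x_k=(x_{k,1},\ldots,x_{k,N})$. For $k\ne\theta$ these blocks partition $x_k$. Let $\cD_k\subseteq(\F^w)^N$ consist of the vectors each of whose $\cK$-blocks lies in the corresponding $\mathcal{M}_{\cK}$.

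\begin{lemma}\label{lem:layers}
(a) The projection of $\cD_k$ on any $\kappa$ databases is a bijection onto $(\F^w)^\kappa$, block by block. (b) The layered sums of all databases, together with the cosets $x_k+\cD_k$ for $k\ne\theta$, determine $x_\theta$.
\end{lemma}
{\it Proof:} Any $\kappa$ databases hold an information set of each $\mathcal{M}_{\cK}$, which proves (a). For (b), the groups $x_{\theta,n}^{\{\theta\}}$ are downloaded directly. Take a non-empty $\cK$ with $\theta\notin\cK$. The sum over $k\in\cK$ of the $\cK$-blocks lies in a known coset of $\mathcal{M}_{\cK}$. The layered sums indexed by $\cK$ give $N\alpha_{|\cK|}$ of its entries, and hence all of them. Its remaining entries are $\sum_{k\in\cK}x_{k,n}^{\cK\cup\{\theta\}}$. Subtracting them from the layered sums indexed by $\cK\cup\{\theta\}$ leaves $x_{\theta,n}^{\cK\cup\{\theta\}}$.\hfill\QED

\subsubsection{Specialization}
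Take $\kappa=N-T$ and $m=r(N-T)$, and set
\begin{equation}
\ell=TN^K,\qquad u=(T-r)N^K,\qquad d=u+w=K_cTN^{K-1},\qquad h=Tw.
\end{equation}
The first hypothesis of Theorem \ref{thm:exact} says that $u>0$, and the second says that $h\le d$. We have
\begin{equation}
Nd=K_c\ell,\qquad Tu+r\ell=T\ell,\qquad (T-1)d\le Td-h=Tu.\label{eq:dims}
\end{equation}
For each $k$, database $n$ receives matrices $P_{k,n}\in\F^{u\times\ell}$ and $\Psi_{k,n}\in\F^{w\times\ell}$. It returns $P_{k,n}W_{k,n}$ for every $k$, and the layered sums of the vectors $x_{k,n}=\Psi_{k,n}W_{k,n}$. The matrices are drawn independently for different messages. For the desired message they are independent and uniform.

Consider an undesired message and drop its index $k$. A \emph{check array} of height $h$ is a tuple $R=(R_1,\ldots,R_N)$ of $h\times\ell$ matrices such that $\sum_nR_ny_n=0$ for all $y$. The dual of the storage code has dimension $r$, so there are $q^{hr\ell}$ check arrays. Let $[\sH_1\ \cdots\ \sH_N]$, with $\sH_n\in\F^{h\times w}$, be a parity check matrix of $\cD_k$. By Lemma \ref{lem:layers}(a), any $T$ of its blocks form an invertible matrix. The user proceeds as follows.
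\begin{itemize}
\item Step 1: Draw a uniform check array $R$ of height $h$.
\item Step 2: Draw independent uniform $E_n\in\F^{h\times u}$, and put $\Gamma_n=[E_n\ \ \sH_n]\in\F^{h\times d}$.
\item Step 3: Independently for each $n$, if $\Gamma_n$ has rank $h$, draw $(P_n;\Psi_n)$ uniformly from the $q^{(d-h)\ell}$ solutions of
\begin{equation}
E_nP_n+\sH_n\Psi_n=R_n.\label{eq:plant}
\end{equation}
Otherwise set $(P_n;\Psi_n)=0$.
\end{itemize}
The matrices $R_n$ and $E_n$ are never sent.

{\it Privacy.} Fix $\cT$ with $|\cT|=T$. Call a value of $(P_n,\Psi_n)_{n\in\cT}$ \emph{good} if the following hold.
\begin{enumerate}
\item[(i)] The entries of $P_ny_n$ for $n\in\cT$ and of $y_n$ for $n\notin\cT$ form a basis of the functionals of $y$.
\item[(ii)] For each $i\in\cT$, the entries of $(P_n;\Psi_n)y_n$ for $n\in\cT\setminus\{i\}$ and of $y_n$ for $n\notin\cT$ are independent.
\end{enumerate}
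By (\ref{eq:dims}), the list in (i) has exactly $K_c\ell$ functionals, and each list in (ii) has at most that many. By Lemma \ref{lem:rank}, a fraction $1-o(1)$ of all values is good.

Fix a good value. Expanding $\sum_{n\in\cT}\sH_n\Psi_ny_n$ in the basis (i) gives matrices $E_n$, $n\in\cT$, and $R_n$, $n\notin\cT$, such that
\begin{equation}
\sum_{n\in\cT}\Gamma_n(P_n;\Psi_n)y_n+\sum_{n\notin\cT}R_ny_n=0\quad\mbox{for all }y.\label{eq:expand}
\end{equation}
Defining $R_n$ for $n\in\cT$ by (\ref{eq:plant}) makes $R$ a check array. Moreover, each $\Gamma_i$ with $i\in\cT$ has rank $h$. To see this, let $\lambda\Gamma_i=0$ and multiply (\ref{eq:expand}) on the left by $\lambda$. By (ii), $\lambda\Gamma_n=0$ for all $n\in\cT$. Then $\lambda\sH_n=0$ for all $n\in\cT$, which forces $\lambda=0$.

The probability that the user draws this $R$, these $E_n$, $n\in\cT$, and then the given good value is
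\begin{equation}
q^{-hr\ell}\cdot q^{-Thu}\cdot q^{-T(d-h)\ell}=q^{-Td\ell},
\end{equation}
by (\ref{eq:dims}). Thus every good value is at least as likely as under the uniform distribution, and the view for this message is almost uniform. By independence across messages, so is the whole view.

{\it Correctness.} The outcomes just counted have total probability $1-o(1)$, and in each of them $\Gamma_n$ has rank $h$ for all $n\in\cT$. Since $\cT$ was arbitrary, (\ref{eq:plant}) holds for all $n$ with high probability. In that case
\begin{equation}
\sum_{n=1}^N\sH_nx_{k,n}=-\sum_{n=1}^NE_nP_nW_{k,n}.
\end{equation}
The user knows the right side, and so knows the coset $x_k+\cD_k$. Lemma \ref{lem:layers}(b) gives $x_\theta$. The user now has $(P_{\theta,n};\Psi_{\theta,n})W_{\theta,n}$ for all $n$. These $Nd=K_c\ell$ symbols determine $W_\theta$ with high probability, by Lemma \ref{lem:rank}.

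Finally, $w/d=\beta$, so by (\ref{eq:length}) the download cost is
\begin{equation}
\frac DL=\frac{N\big(Ku+w\,\Phi(1-T/N)\big)}{Nd}=(1-\beta)K+\beta\,\Phi(1-T/N).
\end{equation}

\section{Proof of Theorem \ref{thm:exact}: Converse}\label{sec:con}
The outer bound for $K_c+T>N$ is due to Sun and Jafar \cite{SJ_MDS}. We include a proof in the form that we need. It does not use the second hypothesis of Theorem \ref{thm:exact}.

By privacy, the joint distribution of $(Q_{\cT},A_{\cT},W_{[1:K]})$ does not depend on $\theta$ when $|\cT|\le T$. Also, given $Q_{\cT}$, the variable $\cQ$ is independent of $(A_{\cT},W_{[1:K]})$. Therefore any entropy that is conditioned on $\cQ$, and otherwise involves only $A_{\cT}$ and functions of the messages, is the same for all $\theta$. We omit the superscript in such terms. For $s\in[0:K]$ define
\begin{equation}
D_s=\sum_{n=1}^NH(A_n\mid W_{[s+1:K]},\cQ),
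\end{equation}
so that $D_0=0$ and $D_K\le D$. For $s\ge1$, taking $\theta=s$ in (\ref{eq:fano}) gives
\begin{equation}
D_s\ge H\big(A_{[1:N]}^{[s]}\mid W_{[s+1:K]},\cQ\big)\ge L+H\big(A_{[1:N]}^{[s]}\mid W_{[s:K]},\cQ\big)-o(L).\label{eq:step}
\end{equation}
Let $|\cT|=T$, let $\cX$ be its complement, and let $\mathcal{W}_{\cX}$ denote everything stored at the databases in $\cX$. Since $A_{\cX}^{[s]}$ is a function of $(\mathcal{W}_{\cX},\cQ)$,
\begin{equation}
H\big(A_{[1:N]}^{[s]}\mid W_{[s:K]},\cQ\big)\ge H\big(A_{\cX}^{[s]}\mid W_{[s:K]},\cQ\big)+H\big(A_{\cT}\mid\mathcal{W}_{\cX},W_{[s:K]},\cQ\big).\label{eq:split}
\end{equation}
As $|\cX|=N-T<K_c$, the shares stored in $\cX$ are independent. So the first term on the right equals $\sum_{n\in\cX}H(A_n\mid W_{[s:K]},\cQ)$. For the second term, taking $\theta=k$ in (\ref{eq:fano}) shows that $H(W_k\mid A_{\cT},\mathcal{W}_{\cX},\cQ)=o(L)$. This entropy does not depend on $\theta$, so the bound holds for all $k$ at once. The second term is therefore at least
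\begin{equation}
H\big(W_{[1:s-1]}\mid\mathcal{W}_{\cX},W_{[s:K]},\cQ\big)-o(L)=(s-1)\Big(1-\frac{N-T}{K_c}\Big)L-o(L).
\end{equation}
Averaging (\ref{eq:split}) over $\cT$ and substituting in (\ref{eq:step}), we obtain
\begin{equation}
D_s\ge L+(s-1)\frac{K_c+T-N}{K_c}L+\Big(1-\frac TN\Big)D_{s-1}-o(L).
\end{equation}
The function $f(s)=(1-\beta)s+\beta\sum_{i=0}^{s-1}(1-T/N)^i$ satisfies $f(0)=0$ and
\begin{equation}
f(s)-\Big(1-\frac TN\Big)f(s-1)=1+(s-1)(1-\beta)\frac TN=1+(s-1)\frac{K_c+T-N}{K_c}.
\end{equation}
By induction, $D_s\ge f(s)L-o(L)$. Hence, whenever $K_c+T>N$,
\begin{equation}
\frac1C\ge(1-\beta)K+\beta\,\Phi(1-T/N).\label{eq:outer}
\end{equation}
Together with Section \ref{sec:ach}, this proves Theorem \ref{thm:exact}.\hfill\QED

\section{Proof of Theorem \ref{thm:all}}
The lower bound in (\ref{eq:gap}) is (\ref{eq:outer}) with the geometric sum evaluated. For the upper bound, the scheme of Section \ref{sec:ach} may be unavailable, because $\Gamma_n$ cannot have rank $h$ if $h>d$. We instead use one layer of sums and a single parity check code, whose parity check matrix is now also secret. Let $K'=K-1$, and set
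\begin{equation}
\ell=K'T-(T-1)N,\quad u=K'(T-r)-(T-1)K_c,\quad v=r(N-T),\quad w=K'v.
\end{equation}
From $K_cT=N(T-r)+r(N-T)$ one checks that
\begin{equation}
Nu+w=K_c\ell,\qquad Tu+(T-1)v+r\ell=T\ell,\qquad \ell-u-v=r(K-N).\label{eq:dims2}
\end{equation}
The assumption on $K$ says that $u\ge0$, and then $\ell>0$ by the first identity. Since $(T-1)K_c-(N-1)(T-r)=(r-1)(N-T)\ge0$, the assumption also implies $K\ge N$. Thus $u+v\le\ell$.

For each $k$, database $n$ receives $P_{k,n}\in\F^{u\times\ell}$ and $\Psi_{k,n}\in\F^{w\times\ell}$. It returns $P_{k,n}W_{k,n}$ for every $k$, and the single sum $\sum_k\Psi_{k,n}W_{k,n}$. The user draws the following independently and uniformly: all $P_{k,n}$, all $\Psi_{\theta,n}$, matrices $S_1,\ldots,S_N\in GL_w$, and, for each $k\ne\theta$, matrices $E_{k,n}\in\F^{w\times u}$ and a check array $(R_{k,n})_n$ of height $w$. The remaining query matrices are defined by
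\begin{equation}
E_{k,n}P_{k,n}+S_n\Psi_{k,n}=R_{k,n},\qquad k\ne\theta.\label{eq:plant2}
\end{equation}
The same $S_n$ is used for all undesired messages, so that they cancel together.

{\it Correctness.} By (\ref{eq:plant2}), the user can compute
\begin{equation}
\sum_nS_n\sum_k\Psi_{k,n}W_{k,n}+\sum_{k\ne\theta}\sum_nE_{k,n}P_{k,n}W_{k,n}=\sum_nS_n\Psi_{\theta,n}W_{\theta,n}.
\end{equation}
Given all $S_n$ and $P_{\theta,n}$, the right side consists of $w$ i.i.d.\ uniform functionals of $W_\theta$. The $Nu$ entries of the vectors $P_{\theta,n}W_{\theta,n}$ are independent with high probability, by Lemma \ref{lem:rank}. Since $Nu+w=K_c\ell$, all of these together determine $W_\theta$ with high probability.

{\it Privacy.} The matrices for the desired message are uniform and independent of the rest. So fix $\cT$ with $|\cT|=T$, and consider $(P_{k,n},\Psi_{k,n})$ for $k\ne\theta$, $n\in\cT$. Write $I_n=\sum_{k\ne\theta}\Psi_{k,n}W_{k,n}$. Call a value of these matrices good if, for each $i\in\cT$, the entries of
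\begin{equation}
P_{k,n}W_{k,n}\ \ (k\ne\theta,\ n\in\cT),\qquad W_{k,n}\ \ (k\ne\theta,\ n\notin\cT),\qquad I_n\ \ (n\in\cT\setminus\{i\})\label{eq:basis}
\end{equation}
form a basis of the functionals of the undesired messages. By (\ref{eq:dims2}), the list has the right size $K'K_c\ell$. Its determinant is a non-zero polynomial in the matrix entries. To see this, let each undesired message occupy its own $v$ rows of $I_n$. The determinant then factors over the messages. Each factor can be made non-zero by Lemma \ref{lem:rank}, with $d_i=u$, with $d_n=u+v$ on $\cT\setminus\{i\}$, and with $d_n=\ell$ outside $\cT$. Hence a fraction $1-o(1)$ of all values is good.

Fix a good value, an index $i\in\cT$, and any $S_i\in GL_w$. Expanding $S_iI_i$ in the basis (\ref{eq:basis}) gives matrices such that, identically in the messages,
\begin{equation}
\sum_{n\in\cT}S_nI_n+\sum_{k\ne\theta}\sum_{n\in\cT}E_{k,n}P_{k,n}W_{k,n}+\sum_{k\ne\theta}\sum_{n\notin\cT}R_{k,n}W_{k,n}=0.\label{eq:expand2}
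\end{equation}
Each $S_j$, $j\in\cT$, is invertible. Indeed, if $\lambda S_j=0$, then multiplying (\ref{eq:expand2}) by $\lambda$ gives a relation among the members of the basis that omits $I_j$. This forces $\lambda S_i=0$, and so $\lambda=0$. Defining $R_{k,n}$ for $n\in\cT$ by (\ref{eq:plant2}) gives a check array for each $k\neq\theta$, because (\ref{eq:expand2}) holds message by message.

Thus each of the $|GL_w|$ choices of $S_i$ gives a different outcome of the user's draws that produces the good value. The probability of that value is at least
\begin{equation}
|GL_w|\cdot|GL_w|^{-T}\,q^{-K'wr\ell}\,q^{-K'Twu}\,q^{-K'Tu\ell}\ \ge\ q^{-K'T(w+u)\ell},
\end{equation}
where we used $|GL_w|\le q^{w^2}=q^{K'wv}$ and (\ref{eq:dims2}). The right side is the uniform probability, so the view is almost uniform.

The download cost is
\begin{equation}
\frac{N(Ku+w)}{K_c\ell}=K-\frac{(K-N)w}{K_c\ell}=K-\beta\,\frac{T(K-1)(K-N)}{\ell}.
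\end{equation}
Substituting $T(K-1)(K-N)=(K-N/T)\ell-(N/T)(N-T)(T-1)$ gives the upper bound in (\ref{eq:gap}).\hfill\QED

\section{Proof of Theorem \ref{thm:free}}
The converse is that of \cite{SJ_TPIR}, and takes two lines in the notation of Section \ref{sec:con}. Let $\eta_s$ be the average of $H(A_{\cT}\mid W_{[s+1:K]},\cQ)$ over all $\cT$ of size $T$. Han's inequality \cite[Theorem 17.6.1]{CT} gives $(N/T)\eta_s\ge H(A_{[1:N]}^{[s]}\mid W_{[s+1:K]},\cQ)$. By (\ref{eq:step}), which holds for all parameters, this is at least $L+\eta_{s-1}-o(L)$. Hence $D\ge(N/T)\eta_K\ge\Phi(T/N)L-o(L)$.

For achievability, use the layered sums of Section \ref{sec:layers} with $\kappa=T$ and $m=K_c$, and set
\begin{equation}
\ell=N^K,\qquad g=\alpha_1+\alpha_2=K_cNT^{K-2},\qquad z=K_c\ell-Tg.
\end{equation}
Then $Nw=K_c\ell$ and $N\alpha_1=Tg$, so $z>0$. The hypothesis of the theorem reads
\begin{equation}
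\ell+(T-1)g\ge K_c\ell.\label{eq:hyp3}
\end{equation}
Database $n$ receives $\Psi_{k,n}\in\F^{w\times\ell}$ for each $k$, and returns only the layered sums of $x_{k,n}=\Psi_{k,n}W_{k,n}$. By (\ref{eq:length}), the download cost is $\Phi(T/N)$. This time the cosets will be computed from the groups $x_{k,n}^{\{k\}}$, which the layered sums already deliver in the clear.

The matrices are independent across messages, and for the desired message they are independent and uniform. Consider an undesired message $k$, and write $\Psi_n$ for $\Psi_{k,n}$. Let $\cD^0$ be the subspace of $\cD_k$ in which the $\{k\}$-block is zero. It has dimension $T(w-g)$.
\begin{itemize}
\item Step 1: Draw $z$ independent uniform dummy messages, and let $\mathcal{Z}$ be their span. Let $Z_n\in\F^{\ell\times z}$ have their shares at database $n$ as its columns.
\item Step 2: Draw $z$ independent uniform vectors from $\cD^0$. Let $Y_n\in\F^{w\times z}$ have their components at database $n$ as its columns.
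\item Step 3: Independently for each $n$, if $Z_n$ has rank $z$, draw $\Psi_n$ uniformly from the $q^{w(\ell-z)}$ solutions of $\Psi_nZ_n=Y_n$. Otherwise set $\Psi_n=0$.
\end{itemize}

{\it Privacy.} Let $B_n$ consist of the $g$ rows of $\Psi_n$ that belong to the $\{k\}$-block. Fix $\cT$ with $|\cT|=T$, and call a value of $\Psi_{\cT}$ good if the following hold.
\begin{enumerate}
\item[(i)] The $Tg$ entries of $B_ny_n$, $n\in\cT$, are independent.
\item[(ii)] For each $i\in\cT$, the share $y_i$ and the vectors $B_ny_n$, $n\in\cT\setminus\{i\}$, determine $y$.
\end{enumerate}
By (\ref{eq:hyp3}) and Lemma \ref{lem:rank}, a fraction $1-o(1)$ of all values is good.

Fix a good value. By (i), the messages $y$ with $B_ny_n=0$ for all $n\in\cT$ form a space of dimension $z$. Take any of its $|GL_z|$ ordered bases as the dummy messages. By (ii), $Z_n$ has rank $z$ for all $n\in\cT$. By Lemma \ref{lem:layers}(a), exactly one outcome of Step 2 satisfies $Y_n=\Psi_nZ_n$ for all $n\in\cT$. These outcomes produce the good value with total probability
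\begin{equation}
|GL_z|\;q^{-K_c\ell z}\,q^{-T(w-g)z}\,q^{-Tw(\ell-z)}=\frac{|GL_z|}{q^{z^2}}\,q^{-Tw\ell}=(1-o(1))\,q^{-Tw\ell}.
\end{equation}
So the view is almost uniform.

{\it Correctness.} The same count shows that, with high probability, every $Z_n$ has rank $z$ and (i) holds for every $\cT$. Let $\Lambda_n$ be the space of functionals of $y_n$ that vanish on $\mathcal{Z}$. With high probability, then, the dummy messages are such that every $Z_n$ has rank $z$ and any $j$ of the spaces $\Lambda_n$ span a space of dimension at least
\begin{equation}
\min(j,T)\,g\ge jTg/N=j\alpha_1.
\end{equation}
Condition on such dummy messages. Rado's theorem \cite{Rado} says that a finite family of subspaces has independent representatives if every $j$ of them span a space of dimension at least $j$. Applying it with each $\Lambda_n$ repeated $\alpha_1$ times, we can choose $\alpha_1$ functionals from each $\Lambda_n$ so that all $N\alpha_1$ are independent.

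In Step 3, the functionals that define $x_{k,n}^{\{k\}}$ are drawn independently and uniformly from $\Lambda_n$. By the Schwartz--Zippel lemma, they too are independent with high probability. Their common kernel then has dimension $K_c\ell-N\alpha_1=z$, so it equals $\mathcal{Z}$. The downloads $x_{k,n}^{\{k\}}$ thus determine $W_k$ modulo $\mathcal{Z}$. Since the map $y\mapsto(\Psi_ny_n)_n$ sends $\mathcal{Z}$ into $\cD_k$, they determine the coset $x_k+\cD_k$. Lemma \ref{lem:layers}(b) gives $x_\theta$, and by Lemma \ref{lem:rank} these $Nw=K_c\ell$ symbols determine $W_\theta$ with high probability.\hfill\QED

\section{Conclusion}
We determined the optimal download cost of MDS-TPIR for all $K_c+T>N$ up to an additive $O(1/K)$, and found the exact capacity for any number of messages in two families of parameters. In every case the same performance is attained by all linear MDS storage codes, so no special structure such as that of Reed--Solomon codes is needed. The three schemes share one principle. The undesired symbols lie in known cosets of a common code, and the relations that identify the cosets are hidden because almost every view of $T$ databases admits such relations anyway.

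Several questions remain. Outside Theorems \ref{thm:exact} and \ref{thm:free} we do not determine the exact capacity for finite $K$. In particular, the case $(K,N,T,K_c)=(2,4,2,2)$ is still between the bounds $3/5$ and $8/13$ of \cite{SJ_MDS}. Our general schemes are exactly private but have a vanishing probability of error, while the example in Section \ref{sec:ach} has none, and we do not know whether zero error is always possible at the same rates. Finally, we have made no attempt to minimize the upload or the field size.

\end{document}
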